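\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remar}[prop]{Remark}

\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\nrd}{\mathrm{nrd}}
\newcommand{\trd}{\mathrm{trd}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\fl}{{\mathfrak l}}

\begin{document}
\title{A quaternionic proof of a certain congruence between Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
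We give a short proof of the congruence, modulo a divisor of $5$, that Dummigan and Tornar\'ia established between Hilbert newforms $f_{79}$ and $h_{79}$ of weights $(2,2)$ and $(2,4)$ over $\Q(\sqrt5)$. Using $\PGL_2(\FF_5)\simeq S_5$, we find both systems of eigenvalues in one $8$-dimensional space of quaternionic forms, and deduce the congruence from the single Hecke operator $T_{(2)}$. Every calculation can be done by hand.

Their congruence modulo a divisor of $2$ follows in a few more lines.
\end{abstract}

\maketitle

\section{Background and motivation}
Dummigan and Tornar\'ia \cite{DT} showed that the mod-$5$ Galois representation on the middle cohomology of a Calabi-Yau threefold $\mathbf{Y}_{79}$, constructed by Golyshev and van Straten \cite{GvS}, is that of a paramodular form of weight $3$ and level $79$. By \cite{GvS}, this representation is, up to twist, induced from the one attached to a Hilbert modular form of weight $(2,2)$ over $F=\Q(\sqrt5)$. The Hilbert modular forms that lift to paramodular forms of weight $3$ have weight $(2,4)$, and the main theorem of \cite{DT} is the congruence that connects the two weights.

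Let $\nn=(1+4\sqrt5)$, a prime of norm $79$. There is one newform $f_{79}$ in $S_{(2,2)}(\Gamma_0(\nn))$, and there are four in $S_{(2,4)}(\Gamma_0(\nn))$. Of these four, one, called $g_{79}$, has eigenvalues in $F$. The others are conjugate over $F$, and $h_{79}$ denotes any of them. Its coefficient field $F(h_{79})$ is cubic over $F$, with $(\sqrt5)=\lambda^3$. (We shall recover all of this in \S\ref{sect:forms}.) Write $\mu_\pp(f)$ for the eigenvalue of $T_\pp$ on an eigenform $f$.

\begin{thm}[{\cite[Theorem 1.2]{DT}}]\label{main}
For every prime $\pp\neq(\sqrt5)$ of $F$, including $\pp=\nn$,
$$\mu_\pp(f_{79})\equiv\mu_\pp(h_{79})\pmod{\lambda}.$$
\end{thm}

The proof in \cite{DT}, the only earlier one we know of, takes place on the Pappas-Rapoport model of a Hilbert modular surface in characteristic $5$. The weights are matched using partial Hasse invariants \cite{RX} and a partial theta operator \cite{Di}. Intersection theory on a toroidal compactification, following \cite{BP}, then gives a Sturm bound, and this leaves the eigenvalues at $1313$ primes to be compared by computer.

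In the proof below, the only deep ingredient is the Jacquet-Langlands correspondence, on which those computer calculations also rest. The decisive step is to solve eight linear equations over $\FF_5$. We use no lemma of \cite{DT} and no table of eigenvalues.

\begin{remar}
The residual paramodularity of $\mathbf{Y}_{79}$ is deduced in \cite[Corollary 1.3]{DT} from Theorem \ref{main}, the result of \cite{GvS} just mentioned, and an auxiliary congruence between paramodular forms \cite[Theorem 1.1]{DT}. That congruence is proved independently, by a computation with quinary lattices, and we do not reprove it.
\end{remar}

\begin{remar}
Several of our tools are borrowed. The description of quaternionic forms as functions on a projective line is Demb\'el\'e's \cite{De1,De2}. Following systems of eigenvalues through the composition factors of a coefficient module goes back to Ash and Stevens \cite{AS}; for definite quaternion algebras and unramified primes see Reduzzi \cite{Re}. The argument that quaternions of small norm commute, in Lemma \ref{orbits}, is a variant of one of Goren and Lauter \cite[\S 2]{GL}. It is also familiar that a congruence can be certified by linear algebra once both forms lie in the same space of algebraic modular forms, as in \cite[\S 2]{DT}, and a multiplicity-one argument certifies a congruence over $F$ in \cite{BC}. What we add is a coefficient module that accommodates both weights, and the calculation of $T_{(2)}$ with those coefficients.
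\end{remar}

After an outline in \S 2, we find in \S 3 a formula for $T_{(2)}$ that is valid for any coefficients. Theorem \ref{main} is proved in \S 4. In \S 5 we deduce the secondary congruence of \cite{DT}, modulo a divisor of $2$.

\section{An outline of the proof of Theorem \ref{main}}
On the totally definite quaternion algebra over $F$ that is split at all finite places, weight $(2,2)$ corresponds to the trivial representation and weight $(2,4)$ to one of dimension $3$. Modulo $\sqrt5$ these become representations $\mathbf 1$ and $V$ of $\PGL_2(\FF_5)\simeq S_5$. The permutation module $P=\FF_5^5$ has composition factors $\mathbf 1,V,\mathbf 1$. Consequently the space $M(P)$ of forms with values in $P$ contains an eigenvector with the eigenvalues of $f_{79}$, and an eigenvector with those of $h_{79}$. Both are fixed by $T_{(2)}$. We shall see that the vectors fixed by $T_{(2)}$ form a line. So the two eigenvectors are proportional, and all their eigenvalues agree.

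\section{Quaternionic modular forms of level $\nn$}
\subsection{The icosian ring}
Put $\varphi=(1+\sqrt5)/2$, $\psi=\varphi-1=\varphi^{-1}$ and $\OOO=\Z[\varphi]$. Let $B$ be the algebra of Hamilton quaternions over $F$, and $B^0=Fi+Fj+Fk$ the space of pure quaternions, with its usual dot product. The $120$ quaternions whose coordinates with respect to $1,i,j,k$ are even permutations of
$$(\pm1,0,0,0),\qquad \tfrac12(\pm1,\pm1,\pm1,\pm1),\qquad \tfrac12(0,\pm1,\pm\varphi,\pm\psi)$$
form a group $\Gamma$, whose $\OOO$-span is the icosian ring $R$. We use the following classical facts (see \cite{De1}): $B$ is split at every finite place, $R$ is a maximal order of class number one, and $R^\times=\OOO^\times\Gamma$.

For each prime $\pp$, identify $R/\pp R$ with $\Mat_2(\OOO/\pp)$, and let $R(\pp)$ be the set of elements of $R$ whose reduced norm generates $\pp$. Since left ideals of $R$ are principal, $\alpha\mapsto\ker(\alpha\bmod\pp)$ is a bijection from $R^\times\backslash R(\pp)$ to the set of lines in $(\OOO/\pp)^2$. Let $X$ be the set of the $80$ lines in $(\OOO/\nn)^2$.

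Let $W$ be a module for $B^\times$ on which scalars act trivially, and write $[\alpha]$ for the action of $\alpha$. Define
$$M(W)=\{\Phi:X\to W\ :\ \Phi(\gamma z)=[\gamma]\Phi(z)\text{ for all }\gamma\in\Gamma,\ z\in X\},$$
$$(T_\pp\Phi)(z)=\sum_{\alpha\in R^\times\backslash R(\pp),\ \alpha z\neq0}[\alpha]^{-1}\Phi(\alpha z).$$
The condition $\alpha z\ne0$ is automatic unless $\pp=\nn$. We also allow $W$ to be a module only for the units of the localisation $R_{\fl}$, where $\fl=(\sqrt5)$ or $(2)$, and then we omit the operator $T_\fl$. The $T_\pp$ are compatible with homomorphisms of coefficient modules. They commute with each other, because for $\pp\neq\pp'$ an element of $R$ whose reduced norm generates $\pp\pp'$ factors, uniquely up to units, in either order.

As $R$ has class number one, $M(W)$ is the usual adelic space of $W$-valued forms of level $\Gamma_0(\nn)$, and the $T_\pp$ are the usual double coset operators; see \cite{De2} or \cite[\S 1]{DD}. Let $B^\times$ act on $B^0$ by conjugation, and embed $F$ in $\C$ by the real place carrying the weight $4$. The coefficient module of weight $(2,4)$ is $B^0\otimes_F\C$ twisted by $\Norm\circ\nrd$, and the twist multiplies $T_\pp$ by $\Norm(\pp)$. The Jacquet-Langlands correspondence \cite[\S 16]{JL} therefore gives isomorphisms
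\begin{equation}\label{JL}
\begin{aligned}
S_{(2,2)}(\Gamma_0(\nn))&\simeq M(\C)/\{\text{constants}\}, &\qquad T_\pp&\leftrightarrow T_\pp,\\
S_{(2,4)}(\Gamma_0(\nn))&\simeq M(B^0)\otimes_F\C, & T_\pp&\leftrightarrow \Norm(\pp)\,T_\pp.
\end{aligned}
\end{equation}
This includes $\pp=\nn$, since $B$ is split there and the correspondence preserves the local components at split places.

\subsection{The Hecke operator at $2$}
Consider the pure quaternions
$$p=\varphi i+2j+\psi k,\qquad q=-\psi i+2j+k,\qquad r=\psi i+\varphi j,$$
and put
$$a=\frac{1+p}{2},\qquad b=\frac{\varphi+q}{2},\qquad \omega=\frac{-1+r}{2},\qquad c=\varphi+\omega,\qquad d=i+j.$$
These five elements lie in $R$, because $a-j$, $b-j$ and $\omega$ lie in $\Gamma$. The element $\omega$ has order $3$, and $a,b,c,d$ have reduced norm $2$. We have $d^2=-2$, and conjugation by $d$ exchanges $i$ with $j$ and negates $k$. In particular it takes $r$ to
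$$r'=\varphi i+\psi j=\tfrac12(\varphi p-q).$$

The pure quaternion
$$\nu=\psi i-\varphi j+(\varphi+2)k$$
is orthogonal to $p$ and $q$, hence to $r'$, and $\nrd(\nu)=8+5\varphi=\varphi(1+4\sqrt5)$. So $\nu\bmod\nn$ has rank one. Let $x\in X$ be its image, and let $y=dx$, so that also $dy=x$. If the pure part of $\alpha$ is orthogonal to $\nu$, then $\alpha\nu=\nu\bar\alpha$. Applying this to $a$, $b$ and $d^{-1}\omega d$, we see that
$$a\text{ and }b\text{ fix }x,\qquad\qquad \omega\text{ and }c\text{ fix }y.$$

\begin{lem}\label{orbits}
The map $\Phi\mapsto(\Phi(x),\Phi(y))$ identifies $M(W)$ with $W\oplus W^{\omega}$, where $W^\omega$ is the submodule fixed by $\omega$. In particular, $M$ is an exact functor on modules on which $3$ is invertible.
\end{lem}
\begin{proof}
Let $\alpha\in\{a,b,\omega\}$, and suppose that $\gamma\in\Gamma$ and $\alpha$ fix a common line in $X$. Then $\gamma\alpha-\alpha\gamma$ kills that line, so its reduced norm lies in $\nn$. By the triangle inequality, both real images of this reduced norm lie in $[0,8]$. Since $8^2<79$ it is zero, and $\gamma$ commutes with $\alpha$.

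An element of $\Gamma$ fixing $x$ thus commutes with $a$ and $b$, which generate $B$, so it is $\pm1$. An element fixing $y$ commutes with $\omega$, so it lies in $\pm\langle\omega\rangle$, because a $3$-cycle in $\Gamma/\{\pm1\}\simeq A_5$ generates its own centraliser. The orbits of $x$ and $y$ therefore have sizes $60$ and $20$, and they exhaust $X$.
\end{proof}

\begin{lem}\label{T2}
For $(u,v)\in W\oplus W^\omega$ we have $T_{(2)}(u,v)=(u',v')$, where
\begin{align*}
u'&=\bigl([a]+[a]^{-1}+[b]+[b]^{-1}\bigr)u+[d]v,\\
v'&=\bigl(1+[\omega]+[\omega]^2\bigr)[d]u+\bigl([c]+[c]^{-1}\bigr)v.
\end{align*}
\end{lem}
\begin{proof}
There are five classes in $R^\times\backslash R((2))$. If $\alpha$ and $\beta$ are in the same class then $\alpha\bar\beta\in2R$, so $\trd(\alpha\bar\beta)\in2\OOO$. This trace is unchanged when both $\alpha$ and $\beta$ are conjugated, and it takes the following values, none of them in $2\OOO$.
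$$
\begin{array}{c|ccccccc}
\alpha,\beta& a,\bar a& b,\bar b& a,b& a,\bar b& a,d& b,d& c,d\\ \hline
\trd(\alpha\bar\beta)&-3&\varphi-3&\varphi+1&-1&\varphi+2&3-\varphi&\sqrt5
\end{array}
$$
As $\bar d=-d$, it follows that $a,\bar a,b,\bar b,d$ represent the five classes. They send $x$ to $x,x,x,x,y$. Since $[\bar\alpha]=[\alpha]^{-1}$, this gives the formula for $u'$.

The kernels of $c$ and $\bar c$ modulo $2$ are the two eigenlines of $\omega$ in $\FF_4^2$. The other three lines are permuted cyclically by $\omega$, and by the last column of the table the kernel of $d$ is among them. So $c,\bar c,d,d\omega,d\omega^2$ also represent the five classes. They send $y$ to $y,y,x,x,x$, which gives the formula for $v'$.
\end{proof}

\subsection{The forms $f_{79}$ and $h_{79}$}\label{sect:forms}
With trivial coefficients, Lemma \ref{T2} reads $T_{(2)}(u,v)=(4u+v,3u+2v)$. The eigenvectors are the constant function $(1,1)$, with eigenvalue $5$, and
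$$\Phi_0=(1,-3)\in M(\Z),$$
with eigenvalue $1$. By commutativity and \eqref{JL}, $T_\pp\Phi_0=\mu_\pp(f_{79})\Phi_0$ for all $\pp$.

\begin{lem}\label{mu2}
We have $\mu_{(2)}(h_{79})\equiv1\pmod\lambda$.
\end{lem}
\begin{proof}
By Lemma \ref{orbits}, $M(B^0)=B^0\oplus Fr$. For $\alpha=s+w$, with $s\in F$ and $w\in B^0$, conjugation on $B^0$ is given by
\begin{equation}\label{rot}
\nrd(\alpha)\,[\alpha]u=(s^2-w\cdot w)u+2(w\cdot u)w+2s\,w\times u.
\end{equation}
Also $c$ commutes with $r$, and $1+[\omega]+[\omega]^2$ is three times the projection onto $Fr$, that is, $u\mapsto(r\cdot u)r$. So Lemma \ref{T2} becomes
$$4T_{(2)}(u,sr)=\bigl((2\varphi-12)u+2(p\cdot u)p+2(q\cdot u)q+4sr',\ (4\,r'\cdot u+8s)r\bigr).$$
Thus $(\nu,0)$ is an eigenvector, with eigenvalue $2\varphi-12\in F$. The complementary subspace $H$ with basis $(p,0),(q,0),(0,r)$ is stable, and on it $4T_{(2)}$ has matrix
$$2\begin{pmatrix}\varphi+1&\varphi+2&\varphi\\ \varphi+2&1&-1\\ 6\varphi-2&4\varphi-6&4\end{pmatrix},$$
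with characteristic polynomial
$$\chi(t)=t^3-(13+\sqrt5)t^2-32t+304+144\sqrt5\equiv(t-1)^3\pmod{\sqrt5}.$$
Since $\chi(1)=260+143\sqrt5$, the polynomial $\chi(t+1)$ is Eisenstein at $\sqrt5$. Hence under \eqref{JL} the vector $(\nu,0)$ corresponds to $g_{79}$, and $H$ to the three conjugates of $h_{79}$. The field $F(h_{79})$ is generated over $F$ by the root $\mu_{(2)}(h_{79})$ of $\chi$, the prime $(\sqrt5)=\lambda^3$ is totally ramified in it, and this root is $1$ modulo $\lambda$.
\end{proof}

As a check, $\chi$ is the cubic that Magma produced in \cite[\S 1]{DT}, up to the choice of $\sqrt5$ in the coefficient field.

\section{A permutation module in characteristic $5$}
In this section $\fl=(\sqrt5)$, so $\varphi\equiv3$ and $\psi\equiv2\pmod\fl$. The ring $R/\fl R\simeq\Mat_2(\FF_5)$ is the algebra of Hamilton quaternions over $\FF_5$. The involutions of $\PSL_2(\FF_5)\simeq A_5$ are its pure quaternions of norm $1$, taken up to sign. They fall into five orthogonal frames, one for each Klein four-subgroup. In coordinates with respect to $i,j,k$, these are
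$$
\begin{array}{c|ccc}
E_1&(1,0,0)&(0,1,0)&(0,0,1)\\
E_2&(2,1,1)&(1,2,1)&(1,1,2)\\
E_3&(2,1,-1)&(1,2,-1)&(1,1,-2)\\
E_4&(-2,1,1)&(-1,2,1)&(-1,1,2)\\
E_5&(2,-1,1)&(1,-2,1)&(1,-1,2).
\end{array}
$$
Conjugation permutes the frames, giving the classical isomorphism $\PGL_2(\FF_5)\simeq S_5$. Under it, $\sgn$ is the quadratic character of the determinant. We regard $S_5$-modules as $R_\fl^\times$-modules. Let $P=\FF_5^5$ be the permutation module. Let $L=B^0\cap R_\fl$, so that $L/\fl L$ is the module of trace-zero matrices, and put $V=(L/\fl L)\otimes\sgn$.

\begin{lem}\label{hoccurs}
There is a non-zero $\Psi\in M(P)$ such that, for all $\pp\ne\fl$, $T_\pp$ multiplies $\Psi$ by $\mu_\pp(h_{79})\bmod\lambda$.
\end{lem}
\begin{proof}
By \eqref{JL}, the $\mu_\pp(h_{79})$ are the eigenvalues of the operators $\Norm(\pp)T_\pp$ on a vector in $M(B^0)\otimes_F F(h_{79})$. Scale this vector to be primitive at $\lambda$ with respect to the lattice $M(L)$, and reduce it. As $\lambda$ has residue field $\FF_5$, we obtain a non-zero eigenvector in $M(L/\fl L)$.

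If $\alpha\in R(\pp)$ then $\nrd(\alpha)$ is a totally positive generator of $\pp$, congruent modulo $\sqrt5$ to its Galois conjugate. Hence
$$\Norm(\pp)\equiv\nrd(\alpha)^2\equiv\sgn(\alpha)\pmod{\sqrt5}.$$
Since $\sgn$ is trivial on $\Gamma$, the spaces $M(L/\fl L)$ and $M(V)$ are the same, and $\Norm(\pp)T_\pp$ on the first is $T_\pp$ on the second. So the eigenvalues of $h_{79}$ modulo $\lambda$ occur in $M(V)$.

An element of $\PGL_2(\FF_5)$ of order $m$ prime to $5$ acts on $L/\fl L$ with eigenvalues $1,\zeta,\zeta^{-1}$, where $\zeta$ has order $m$. The Brauer characters of $V$ and $P$ are therefore as follows.
$$
\begin{array}{c|cccccc}
&1&(12)&(12)(34)&(123)&(1234)&(123)(45)\\ \hline
V&3&1&-1&0&-1&-2\\
P&5&3&1&2&1&0
\end{array}
$$
Thus $P$ has the same composition factors as $\mathbf1\oplus\mathbf1\oplus V$. Since $M$ is exact, our system of eigenvalues occurs in a subquotient of $M(P)$. The corresponding generalised eigenspace for the commuting operators $T_\pp$ on $M(P)$ is then non-zero, so it contains a common eigenvector.
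\end{proof}

The diagonal embedding $\FF_5\to P$ takes the reduction of $\Phi_0$ to
$$\overline\Phi_0=\bigl((1,1,1,1,1),\,-3(1,1,1,1,1)\bigr)\in M(P),$$
on which $T_\pp$ acts by $\mu_\pp(f_{79})\bmod5$, for every $\pp\neq\fl$.

\begin{lem}\label{line}
Every element of $M(P)$ fixed by $T_{(2)}$ is a multiple of $\overline\Phi_0$.
\end{lem}
\begin{proof}
First we find the permutations that enter Lemma \ref{T2}. By \eqref{rot}, conjugation by $a$, $b$ and $\omega$ acts on column vectors in $L/\fl L=\FF_5^3$ by
$$\begin{pmatrix}-1&1&2\\2&-1&-1\\1&-2&-1\end{pmatrix},\qquad
\begin{pmatrix}1&2&1\\1&1&2\\-2&-1&-1\end{pmatrix},\qquad
\begin{pmatrix}-1&-2&1\\-2&-1&1\\-1&-1&2\end{pmatrix}$$
respectively. These matrices are orthogonal, so the columns give the image of $E_1$ and the rows give its preimage. Moreover the first takes $(2,1,1)$ to $(1,2,-1)$, and the second takes $(1,1,-2)$ to $(1,-2,-1)$. On the indices of the frames we thus have
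$$a:\ 4\mapsto1\mapsto4,\ \ 2\mapsto3;\qquad b:\ 2\mapsto1\mapsto3\mapsto4;\qquad \omega:\ 3\mapsto1\mapsto2.$$
Now $a,b,c$ are odd, as $2$ is not a square in $\FF_5$, while $\omega$ has order $3$ and commutes with $c$. Conjugation by $d$ was described in \S 3.2. It follows that in $S_5$
$$a=(14)(235),\quad b=(1342),\quad \omega=(123),\quad c\in(45)\langle\omega\rangle,\quad d=(23).$$

An element of $M(P)$ is a pair $u=(u_1,\dots,u_5)$, $v=(v_1,v_1,v_1,v_4,v_5)$. By Lemma \ref{T2}, it is fixed by $T_{(2)}$ precisely when
\begin{align*}
\text{(i)}\quad u_1&=u_2+u_3+2u_4+v_1, & \text{(v)}\quad u_5&=u_2+u_3+2u_5+v_5,\\
\text{(ii)}\quad u_2&=u_1+u_3+u_4+u_5+v_1, & \text{(vi)}\quad v_1&=u_1+u_2+u_3+2v_1,\\
\text{(iii)}\quad u_3&=u_1+u_2+u_4+u_5+v_1, & \text{(vii)}\quad v_4&=3u_4+2v_5,\\
\text{(iv)}\quad u_4&=2u_1+u_2+u_3+v_4, & \text{(viii)}\quad v_5&=3u_5+2v_4.
\end{align*}
Subtracting a multiple of the solution $\overline\Phi_0$, we may suppose that $u_2=0$. The difference of (ii) and (iii) gives $u_3=0$. Then (vi), (i), (ii), (iv) and (v) give, in turn,
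$$v_1=-u_1,\qquad u_4=u_1,\qquad u_5=-u_1,\qquad v_4=-u_1,\qquad v_5=u_1.$$
Finally (vii) says that $-u_1=5u_1=0$, so $(u,v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{mu2}, the vector $\Psi$ of Lemma \ref{hoccurs} is fixed by $T_{(2)}$. By Lemma \ref{line} it is a non-zero multiple of $\overline\Phi_0$. For each $\pp\neq(\sqrt5)$, its $T_\pp$-eigenvalue is therefore both $\mu_\pp(h_{79})\bmod\lambda$ and $\mu_\pp(f_{79})\bmod 5$.
\end{proof}

\section{A mod 2 congruence}
As in \cite[\S 6]{DT}, let $\qq_1$ and $\qq_2$ be defined by the factorisation $(2)=\qq_1^2\qq_2$ in $F(h_{79})$. Both have residue field $\FF_4$.

\begin{thm}[{\cite[Theorem 6.1]{DT}}]
For every prime $\pp\ne(2)$ of $F$,
$$\mu_\pp(f_{79})\equiv\mu_\pp(h_{79})\pmod{\qq_1}.$$
\end{thm}
\begin{proof}
Now take $\fl=(2)$ and $L=B^0\cap R_\fl$, so that $L/2L\subset\Mat_2(\FF_4)$. Both $p=2a-1$ and $r=2\omega+1$ reduce to the identity matrix, which spans a trivial submodule $\FF_4\subset L/2L$. The space $H=\ker\chi(4T_{(2)})$ from the proof of Lemma \ref{mu2} is Hecke-stable. The lattice $H\cap M(L)$ is saturated in $M(L)$ and contains $(p,0)$ and $(0,r)$. Its reduction is thus a $3$-dimensional Hecke submodule of $M(L/2L)$ containing the $2$-dimensional submodule $M(\FF_4)$.

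Since $\Norm(\pp)$ is odd, the characteristic polynomial of $T_\pp$ on the larger module is the reduction of that of $\mu_\pp(h_{79})$ for the extension $F(h_{79})/F$, namely
$$\bigl(t-(\mu_\pp(h_{79})\bmod\qq_1)\bigr)^2\,\bigl(t-(\mu_\pp(h_{79})\bmod\qq_2)\bigr).$$
On $M(\FF_4)$ it is $(t-\mu_\pp(f_{79}))^2$, because the two eigenvectors $(1,1)$ and $(1,-3)$ in $M(\Z)$ are congruent modulo $2$, and hence so are their eigenvalues. A cubic has at most one repeated root, and the theorem follows.
\end{proof}

\end{document}
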